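\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Global congruence of submanifolds with identical signatures.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
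Differential signatures solve the local equivalence problem for regular submanifolds under a Lie group action, but they can fail globally, even for non-degenerate planar curves. Geiger and Kogan (J. Math. Imaging Vis. 63: 601--625, 2021) asked for necessary and sufficient conditions under which the signature set and the signature map solve the global problem, and treated curves in the Euclidean plane. We give such conditions for smooth submanifolds of any dimension and codimension under any smooth Lie group action. A closed, embedded, non-degenerate submanifold is determined by its signature set among non-degenerate submanifolds if and only if no other congruent copy of it has infinite order contact with it along a locally separating set. Signatures of order $\dim G$ always suffice. We prove a parallel criterion for signature maps, and a criterion that covers all closed embedded curves, degenerate or not. For every effective analytic action, we deduce that a generic closed embedded submanifold is determined by its signature set among all smooth submanifolds.
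\end{abstract}

\section{Introduction}

A standard test for the congruence of two submanifolds under a Lie group $G$ compares their \emph{signatures}, the sets of values taken on them by the differential invariants up to some order. The test comes from Cartan's theory of moving frames \cite{Cartan,Griffiths}. It was brought to object recognition by Calabi, Olver, Shakiban, Tannenbaum, and Haker \cite{Calabi}, and developed for general actions by Fels and Olver \cite{FO}. The theorem behind it is local, and requires the signature maps to have constant rank. This requirement already fails at the vertices of a closed planar curve.

Without it the test can give a wrong answer. Musso and Nicolodi \cite{MN} changed a curve without changing its Euclidean signature by inserting arcs of constant curvature. Hickman \cite{Hickman} claimed that the test is correct for \emph{non-degenerate} curves, those with isolated vertices. Geiger and Kogan \cite{GK} refuted this with $C^\infty$ examples. They also proved the claim for simple closed curves with simple signatures, and showed that the order in which the signature is traversed supplies the missing information. The question that motivates their paper is a general one. It asks for necessary and sufficient conditions under which signature sets and signature maps decide the global equivalence of submanifolds.

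Other global results that we know of are restricted either to planar curves or to constant rank. Hoff and Olver \cite{HO} match planar curves arc by arc. Kokot and Klein \cite{KK} give uniqueness criteria for closed planar curves, using also signatures of higher order. Kogan, Ruddy, and Vinzant \cite{KRV} treat planar algebraic curves. Blaom's theory of submanifolds \cite{Blaom} and the theory of coframes of Fernandes and Struchiner \cite{FS} are global, but use Lie algebroids as their data, and their higher order invariants require constant rank. Olver \cite{Olver16} relates the signature of a submanifold of any dimension to its groupoid of local symmetries.

In this paper, we answer the question of Geiger and Kogan for non-degenerate $C^\infty$ submanifolds of arbitrary dimension and codimension. The action may be any smooth action of a Lie group, and need not be transitive, proper, or algebraic. Let $M$ be a closed embedded submanifold. We call a set that locally separates $M$, or fills an open part of it, a \emph{wall}. A wall along which $M$ has contact of infinite order with a different congruent copy of itself is a \emph{seam}. Our main result, Theorem~\ref{thm-set}, states that
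\begin{quote}
\emph{a non-degenerate $M$ is determined by its signature set among non-degenerate submanifolds if and only if it has no seam.}
\end{quote}
The order of the signature is the usual one, at which the ranks have stabilized, and order $\dim G$ is always enough. Theorem~\ref{thm-map} gives the corresponding necessary and sufficient condition for the signature map, when the symmetry group is finite and the signature is of maximal rank somewhere. There only those seams matter along which a group element \emph{fixes} the jets of $M$.

Theorem~\ref{thm-all} drops non-degeneracy, both for $M$ and for the submanifolds compared with it. It gives an exact criterion for every closed embedded curve in every geometry. It also shows that, for analytic actions, every closed embedded analytic submanifold is determined by its signature among all smooth ones. By Theorem~\ref{thm-generic}, so is a generic smooth one. For instance, an open and dense set of closed surfaces in $\R^3$ is determined by the third order Euclidean signature.

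The difficulty is that equality of signature sets provides no continuous correspondence between two submanifolds $M$ and $N$. The signature can have infinitely many self-intersections, and the orbit space in which it lies need not be Hausdorff. Thus $N$ might consist of infinitely many pieces of copies of $M$, accumulating on a Cantor-like set, with no two pieces adjacent. Proposition~\ref{prop-cont} excludes this. Its proof follows the pattern of the Baire category argument by which Corominas and Sunyer Balaguer \cite{CS} characterized polynomials, and combines it with Sard's theorem and two classical facts about connected sets.

We note three limits of these results. They concern $C^\infty$ submanifolds, whereas \cite{GK} also treats $C^3$ curves. The submanifolds that we construct to prove necessity are immersed and in general not closed, so we do not claim necessity if only closed embedded submanifolds are compared. Finally, in dimension at least two, one class of degenerate submanifolds is left undecided (Remark~\ref{rem-open}).

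The exposition proceeds as follows. Section~\ref{sect-prelim} defines signatures, vertices, and non-degeneracy for a general action. In Section~\ref{sect-cont}, we prove the continuation result. In Section~\ref{sect-glue}, we construct non-congruent submanifolds with identical signatures. Section~\ref{sect-cong} combines the two into congruence criteria. Section~\ref{sect-generic} treats generic submanifolds, and Section~\ref{sect-ex} contains examples.

\section{Signatures of submanifolds}\label{sect-prelim}

Manifolds are Hausdorff, second countable, and without boundary, and smooth means $C^\infty$. A function is \emph{flat} at a point if its Taylor series there is zero. We fix a Lie group $G$ of dimension $r$, with identity $e$ and Lie algebra $\g$, acting smoothly on a manifold $X$ of dimension $n$. We also fix an integer $1\le p<n$.

A \emph{submanifold} is an immersion $\iota\colon N\to X$ of a connected $p$-dimensional manifold. It is \emph{closed} if $N$ is compact, and \emph{simple} if $\iota$ is an embedding. A \emph{piece} of $N$ is a non-empty connected open subset on which $\iota$ is an embedding. We write $J^k$ for the manifold of $k$-jets of unparameterized submanifolds, and $j^kN\colon y\mapsto j^k_yN$ for the jet map of $N$. Everything below can also be read with all submanifolds and jets oriented, as in \cite{GK}.

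The letter $M$ always denotes a \emph{closed simple} submanifold, which we identify with its image. The submanifolds $gM$, $g\in G$, are its \emph{copies}. The symmetry group $\sym(M)=\{g\mid gM=M\}$ is closed in $G$. Its Lie algebra $\s(M)$ consists of the $\xi\in\g$ whose vector fields are everywhere tangent to $M$. We say that $N$ \emph{lies in} a copy $M'$ if every germ of $N$ is a germ of $M'$. If such an $N$ is closed, then it covers $M'$, and if it is also simple, then it equals $M'$.

\begin{definition}\label{def-sig}
Let $k\ge1$. The \emph{signature map} of order $k$ of a submanifold $N$ is
$$\sigma_N\colon N\to J^k/G,\qquad \sigma_N(y)=G\cdot j^k_yN,$$
and its image $S_N$ is the \emph{signature set}. We say that $M$ is \emph{determined by its signature} among a class of submanifolds if every $N$ in this class with $S_N=S_M$ lies in a copy of $M$.
\end{definition}

The orbit space is used only as a set, so it can be replaced by the values of any collection of invariants that separates orbits. For oriented planar curves under $SE(2)$ and $k=3$, we recover the Euclidean signature $(\kappa,\dot\kappa)$. Invariants that are defined only on an open subset of $J^k$ are allowed for in Theorem~\ref{thm-generic}.

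For $\xi\in\g$, let $Q_\xi$ be the section of the normal bundle of $N$ defined by the vector field $\xi$. For $0\le j\le\infty$ put
$$\g_j(N,y)=\{\xi\in\g\mid \text{the $j$-jet of $Q_\xi$ at $y$ is zero}\},\qquad d_j(N)=\min_{y\in N}\dim\g_j(N,y).$$
When their dimensions are constant, these spaces form the filtration studied in \cite{Blaom}. Take coordinates $(t,u)\in\R^p\times\R^{n-p}$ in which $N$ is a graph, and let $\theta^\alpha_I=du^\alpha_I-\sum_iu^\alpha_{Ii}\,dt_i$, $|I|\le k-1$, be the contact forms on $J^k$. The prolongation formula \cite[Chapter 4]{Olver95} gives
\begin{equation}\label{eq-pr}
\theta^\alpha_I(\pr\xi)\big|_{j^k_yN}=\partial^IQ^\alpha_\xi(y).
\end{equation}
Hence $\g_{k-1}(N,y)$ depends only on $j^k_yN$, and its dimension depends only on $\sigma_N(y)$. The prolongation formula also shows that $\xi\in\g_j(N,y)$ exactly when the prolongation of $\xi$ to $J^j$ is tangent to $j^jN$ at $y$.

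\begin{definition}\label{def-vertex}
The order $k$ is \emph{sufficient} for $N$ if $d_{k-1}(N)=d_k(N)$. A point $y$ is a \emph{vertex} of $N$ if $\dim\g_{k-1}(N,y)>d_{k-1}(N)$. Equivalently, all minors of size $r-d_{k-1}(N)$ of the linear map
\begin{equation}\label{eq-matrix}
\xi\longmapsto\big(\partial^IQ^\alpha_\xi\big)_{\alpha,\ |I|\le k-1}
\end{equation}
vanish at $y$. If they are all flat at $y$, we call $y$ a \emph{flat vertex}.
\end{definition}

A change of coordinates multiplies the matrix of \eqref{eq-matrix} by a smooth invertible matrix, so these notions are well defined. Vertices and flat vertices form closed proper subsets of $N$. Once $d_{k-1}(N)$ is given, being a flat vertex is a property of the orbit of $j^\infty_yN$.

\begin{definition}
A closed subset $T$ of a manifold is \emph{thin} if for every $y\in T$ there is a smooth function near $y$ that vanishes on $T$ and is not flat at $y$. A submanifold is \emph{non-degenerate} if its set of vertices is thin.
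\end{definition}

A union of two thin sets is thin, and a submanifold without flat vertices is non-degenerate. A closed subset of a curve is thin exactly when its points are isolated. The group $SE(2)$ acts freely on oriented $2$-jets of planar curves, and its orbits are the level sets of $\kappa$. So $\g_2\ne0$ exactly where $\dot\kappa=0$, and for smooth curves of non-constant curvature our vertices and non-degeneracy are those of \cite{GK}.

The next two lemmas are versions of the classical stabilization argument (compare \cite{Singer,Olver00}). Let $\K$ be the field of fractions of $\R[[t_1,\dots,t_p]]$.

\begin{lemma}\label{lem-order}
If $k\ge r$, then $d_{k-1}(N)=d_\infty(N)$ for every $N$, so $k$ is sufficient. Moreover, $y$ is a flat vertex if and only if $\dim\g_\infty(N,y)>d_{k-1}(N)$.
\end{lemma}

\begin{proof}
Fix $y$, and let $Q_1,\dots,Q_m$ be the Taylor series at $y$ of the sections $Q_\xi$ for a basis of a complement of $\g_\infty(N,y)$. They are linearly independent over $\R$. Let $R_j\subset\K^m$ consist of the vectors $c$ with $\sum_ac_a\partial^IQ_a=0$ for all $|I|\le j$, and let $R_{-1}=\K^m$.

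If $R_j=R_{j+1}$, then differentiating these relations shows that $R_j$ is stable under all $\partial_i$. Its reduced echelon basis therefore has constant entries. A constant vector in $R_{j+1}\subset R_0$ is zero, so $R_j=0$. Thus the dimensions decrease strictly until they reach zero, and $R_{m-1}=0$.

Since $m\le k$, the Taylor series of \eqref{eq-matrix} at $y$ has rank exactly $m=r-\dim\g_\infty(N,y)$ over $\K$. This proves the second statement. It also gives a minor of size $m$ that is non-zero at some point near $y$. Hence $d_{k-1}(N)\le\dim\g_\infty(N,y)$ for every $y$, which proves the first statement.
\end{proof}

\begin{lemma}\label{lem-const}
Let $W\subset N$ be a connected embedded manifold of any dimension. Assume that $\g_j(N,y)=\g_{j+1}(N,y)$ has constant dimension for $y\in W$. Then this subspace of $\g$ does not depend on $y\in W$.
\end{lemma}

\begin{proof}
The spaces $\g_j$ form a smooth subbundle of $W\times\g$. Let $y\mapsto\xi(y)$ be a local section. Differentiate the identities $(\partial^IQ_{\xi(y)})(y)=0$, $|I|\le j$, along a vector $v$ tangent to $W$. Since $\xi(y)\in\g_{j+1}$, we obtain $d\xi(v)\in\g_j$. A subbundle whose sections are stable under differentiation is constant.
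\end{proof}

\emph{From now on $k$ is sufficient for $M$, and $d=d_{k-1}(M)$.} If $S_N=S_M$, then $d_{k-1}(N)=d$. In that case, whenever $\sigma_N(y)=\sigma_M(x)$, the point $y$ is a vertex of $N$ if and only if $x$ is a vertex of $M$.

\section{Walls and the continuation of congruences}\label{sect-cont}

We first describe the sets across which a congruence can change.

\begin{definition}
A \emph{wall} in a manifold is a relatively closed subset $W$ of a non-empty connected open set $V$, such that $V\setminus W$ is empty or disconnected. A closed set $T$ is \emph{negligible} if it contains no wall. Equivalently, $V\setminus T$ is non-empty and connected for every non-empty connected open set $V$.
\end{definition}

Closed subsets and finite unions of negligible sets are negligible. In a curve only the empty set is negligible. By a \emph{hypersurface} in a manifold we mean a non-empty embedded manifold of codimension one, not necessarily closed. It always contains a wall.

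We use two classical facts \cite{Kuratowski}. By Sierpi\'nski's theorem, if $[0,1]$ is a countable union of disjoint closed sets, then only one of them is non-empty. By the unicoherence of $\R^p$, two closed connected sets that cover $\R^p$ have connected intersection.

\begin{lemma}\label{lem-top}
Let $N$ be a connected manifold of dimension $p$.
\begin{enumerate}
\item[(a)] A closed set $T$ is negligible if the topology has a basis of sets $V$ with $V\setminus T$ non-empty and connected. In particular, being negligible is a local property.
\item[(b)] If $N$ is a countable union of closed sets $A_i$, and $A_i\cap A_j$ is negligible for $i\ne j$, then $N=A_i$ for some $i$.
\item[(c)] If $C\subset\R^p$ is non-empty, open, connected, and not dense, then $\partial C$ contains a connected wall.
\item[(d)] A thin set that is not negligible contains a hypersurface.
\end{enumerate}
\end{lemma}

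\begin{proof}
(a) The set $T$ is nowhere dense. Cut a given path into finitely many arcs, each contained in a small basic set $V$. Move the division points slightly off $T$, and join them again within the sets $V\setminus T$. This approximates the path uniformly by paths that miss $T$, keeping any endpoint that is not in $T$. The claim follows.

(b) By the argument just given, the paths missing $A_i\cap A_j$ form an open dense subset of the completely metrizable space $C([0,1],N)$. So the paths missing all these intersections are dense. By Sierpi\'nski's theorem, each of them meets only one $A_i$. By Baire's theorem, some $A_i$ has interior points. Such paths join its interior to any given open set, so this $A_i$ is dense and equals $N$.

(c) Let $C'$ be a component of $\R^p\setminus\overline C$. The closure of every other component meets $\overline C$, so $\R^p\setminus C'$ is connected. By unicoherence, $\partial C'=\overline{C'}\cap(\R^p\setminus C')$ is connected. It lies in $\partial C$ and separates $C'$ from $C$.

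(d) Let $T$ be the set, and let $T_0\subset T$ consist of the points having no neighborhood in which $T$ is negligible. It is closed, and non-empty by (a). The set $T_0$ is not negligible near any of its points. Indeed, $T$ is negligible in the complement of $T_0$, so $V\setminus T$ is non-empty and connected whenever $V\setminus T_0$ is.

In a chart around a point of $T_0$, take a function that vanishes on $T$ and is not flat at that point. Consider a partial derivative of lowest order that does not vanish identically on $T_0$. A derivative of order one less vanishes on $T_0$ and has non-zero differential at some $y\in T_0$. So, in suitable coordinates near $y$, the set $T_0$ lies in a coordinate hyperplane. If it had empty interior in the hyperplane, its complement in every small cube would be non-empty and connected. Then $T_0$ would be negligible near $y$, a contradiction.
\end{proof}

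\begin{definition}[Seams and hinges]\label{def-seam}
For $g\in G$ consider the closed sets
$$T_g=\{x\in M\cap gM\mid j^\infty_xM=j^\infty_x(gM)\},\qquad H_g=\{x\in M\mid g\cdot j^\infty_xM=j^\infty_xM\}\subset T_g.$$
A wall in $M$ is a \emph{seam} if it lies in $T_g$ for some $g\notin\sym(M)$. It is a \emph{hinge} if it lies in $H_g$ for some $g\notin\sym(M)$.
\end{definition}

In particular, a local symmetry in the sense of \cite{Olver16,GK} that is not a global symmetry produces a seam.

\begin{lemma}\label{lem-sym}
If $M$ has no seam, then $\dim\s(M)=d$.
\end{lemma}

\begin{proof}
On a piece of $M$ without vertices, $\g_{k-1}=\g_k$ has dimension $d$, since $k$ is sufficient. By Lemma~\ref{lem-const} this space is constant there, and it contains $\s(M)$. Each of its elements $\xi$ is tangent to the whole piece, so $T_{\exp(s\xi)}$ has interior points for small $s$. Hence $\exp(s\xi)\in\sym(M)$ for small $s$, and $\xi\in\s(M)$.
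\end{proof}

\begin{remark}\label{rem-transfer}
Let $T\subset N$ be a closed set at whose points $N$ is tangent to a copy $M'$. Near a point of $T$, both $N$ and $M'$ are graphs over the same coordinates. This gives a local diffeomorphism from $N$ to $M'$ that agrees with $\iota$ on $T$. By Lemma~\ref{lem-top}(a), if $\iota(T)$ lies in a negligible subset of $M'$, then $T$ is negligible in $N$.
\end{remark}

The following lemma contains the classical local congruence theorem, in a form that also keeps track of infinite order contact. When $\dim\s(M)=d$, we fix a complement $\mathfrak a$ of $\s(M)$ in $\g$.

\begin{lemma}[Local congruence]\label{lem-sheet}
Assume $\dim\s(M)=d$. Let $g_0\in G$, and let $x_0\in M$ be a point that is not a vertex. For $b\in\mathfrak a$, put $M_b=g_0\exp(b)M$. There are a compact neighborhood $K$ of $(g_0,x_0)$ in $G\times M$, an open set $O\subset J^k$, and smooth maps $F\colon O\to\R^c$ and $a\colon O\to\mathfrak a$ with the following properties.
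\begin{enumerate}
\item[(i)] If $(g,x)\in K$ and $z=g\cdot j^k_xM$, then $z\in O$, $F(z)=0$, and $gM=M_{a(z)}$.
\item[(ii)] For each $b$, the set $L_b=\{F=0,\ a=b\}$ is an open subset of the image of $j^kM_b$.
\item[(iii)] For a submanifold $N$, write $F_N=F\circ j^kN$ and $a_N=a\circ j^kN$. If $F_N$ is flat at $y$, then $da_N$ is flat at $y$, and $j^\infty_yN$ is a jet of $M_{a_N(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\Phi(b,x)=g_0\exp(b)\cdot j^k_xM$ on $\mathfrak a\times M$. The contact forms vanish on each $j^kM_b$, so their pull-backs under $\Phi$ are combinations of the components of $db$. We have $\g_{k-1}(M,x_0)=\s(M)$, and $g_0$ preserves the contact system. So \eqref{eq-pr} shows that these pull-backs span all components of $db$ at $(0,x_0)$, and hence nearby. In particular, $\Phi$ is an immersion at $(0,x_0)$.

Choose a small coordinate cube $O$ around $\Phi(0,x_0)$, with coordinates $(F,a,x)$ in which $\Phi(b,x)=(0,b,x)$ near $(0,x_0)$. This gives (ii). Every $g$ close to $g_0$ has the form $g_0\exp(b)h$, with $b$ small and $h\in\sym(M)$ close to $e$. Then $g\cdot j^k_xM=\Phi(b,hx)$, which gives (i).

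On $\{F=0\}$ the form $da$ is a combination of the restricted contact forms. By Hadamard's lemma, on $O$ we can therefore write
$$da=A\,\theta+B\,dF+\sum_iF_i\,\omega_i,$$
where $\theta$ is the column of contact forms, $A$ and $B$ are smooth matrices, and the $\omega_i$ are smooth $\mathfrak a$-valued one-forms. The first term vanishes on $j^kN$. So if $F_N$ is flat at $y$, then so is $da_N$. With $b=a_N(y)$, the map $j^kN$ then agrees to infinite order at $y$ with a map into $L_b$. Projecting to $X$, we see that $\iota$ agrees to infinite order at $y$ with a map into $M_b$. This proves (iii).
\end{proof}

We can now prove the continuation result. The set $\E$ in its statement records which group elements may be used at each point. It will be all of $N\times G$ for signature sets, and smaller for signature maps.

\begin{proposition}[Continuation]\label{prop-cont}
Assume $\dim\s(M)=d$. Let $N$ be a submanifold and $\Sigma\subset N$ a thin set. Let $\E\subset N\times G$ be a closed set, invariant under $(y,g)\mapsto(y,gh)$ for $h\in\sym(M)$. Put
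$$A_g=\{y\in N\mid (y,g)\in\E\text{ and $j^\infty_yN$ is a jet of $gM$}\}.$$
Assume that:
\begin{enumerate}
\item[(1)] for every $y\notin\Sigma$ there are $g\in G$ and a non-vertex point $x\in M$ such that $(y,g)\in\E$ and $j^k_yN=g\cdot j^k_xM$;
\item[(2)] $A_g\cap A_{g'}$ is negligible whenever $gM\ne g'M$.
\end{enumerate}
Then $N=A_g$ for some $g$. In particular, $N$ lies in a copy of $M$.
\end{proposition}

\begin{proof}
Each $A_g$ is closed and depends only on the copy $gM$. Let $Y$ be the complement of the union of their interiors. By (2), interiors belonging to different copies are disjoint. So every connected subset of $N\setminus Y$ lies, together with its closure, in a single $A_g$. It is therefore enough to show that $Y$ is empty. Assume it is not.

\emph{Step 1: a smooth function that vanishes on $Y$ near a point $y\in Y$ is flat at $y$.} Otherwise there is a coordinate cube $V$ around $y$ on which some derivative $\partial_1^{\,j}$ of the function has no zeros. By Rolle's theorem, each line of $V$ parallel to the first axis meets $Y$ in finitely many points. Hence every point of $V$ lies in the closure of a component of $V\setminus Y$. There are countably many components, so $V$ is covered by countably many sets $A_g$. By (2) and Lemma~\ref{lem-top}(b), it is contained in one of them. This contradicts $y\in Y$.

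\emph{Step 2: localization.} Since $\Sigma$ is thin, Step 1 shows that $Y\setminus\Sigma$ is non-empty. It is locally compact. Cover the set of pairs $(g,x)$ with $x$ not a vertex by countably many compact sets $K$ from Lemma~\ref{lem-sheet}. By (1), the corresponding closed sets
$$E_K=\{y\in N\mid (y,g)\in\E\text{ and }j^k_yN=g\cdot j^k_xM\text{ for some }(g,x)\in K\}$$
cover $Y\setminus\Sigma$. By Baire's theorem, there are one such $K$ and an open set $V$ with $\emptyset\ne Y\cap V\subset E_K$. We use the notation of Lemma~\ref{lem-sheet} for this $K$, and write $A(b)=A_{g_0\exp(b)}$. Shrinking $V$ around a point of $Y$, we may assume that $V$ is a coordinate ball and that $j^kN(V)\subset O$.

By (i), $F_N$ vanishes on $Y\cap V$. By Step 1, it is flat at every point of this set. Properties (i) and (iii), with the invariance of $\E$, now give
\begin{equation}\label{eq-onY}
F_N(y)=0,\qquad da_N(y)=0,\qquad y\in A(a_N(y))\qquad\text{for all }y\in Y\cap V.
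\end{equation}

\emph{Step 3: the components of $V\setminus Y$.} Let $C$ be such a component, with $\overline C\subset A_g$. It is not dense in $V$, since $V\subset A_g$ would contradict $Y\cap V\neq\emptyset$. By Lemma~\ref{lem-top}(c), there is a connected wall $W\subset\partial C\cap V\subset Y$. By \eqref{eq-onY}, each coordinate of $a_N$ maps $W$ onto a connected set of critical values. By Sard's theorem such a set is a point. So $a_N$ has a constant value $b$ on $W$, and $W\subset A_g\cap A(b)$. Assumption (2) forces $gM=M_b$.

The connected set $C\cup W$ is thus mapped by $j^kN$ into the part of $j^kM_b$ that lies in $O$. The set $L_b$ is closed in that part, is open in it by (ii), and contains the image of $W$. Hence it contains the image of $C$. In other words, $F_N=0$ and $a_N=b$ on $C$, and $C\subset A(b)$.

Together with \eqref{eq-onY}, this shows that $F_N(y)=0$ and $y\in A(a_N(y))$ for every $y\in V$. By (iii), $a_N$ is constant on $V$. So $V$ lies in a single $A(b)$, which contradicts $Y\cap V\ne\emptyset$.
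\end{proof}

\begin{corollary}\label{cor-cont}
Assume that $M$ has no seam. Let $N$ be a submanifold such that, outside a thin set, $\sigma_N$ takes only values that $\sigma_M$ takes at non-vertex points. Then $N$ lies in a copy of $M$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-sym}, we have $\dim\s(M)=d$. Apply Proposition~\ref{prop-cont} with $\E=N\times G$. Assumption (2) follows from Remark~\ref{rem-transfer}, since $\iota(A_g\cap A_{g'})\subset g\cdot T_{g^{-1}g'}$.
\end{proof}

\section{Non-congruent submanifolds with identical signatures}\label{sect-glue}

In this section, we show that the obstructions we have named do lead to non-congruent submanifolds. The two constructions extend the reshuffling of arcs in \cite{GK} and the insertion of circular arcs in \cite{MN}. Each produces a small patch that passes from $M$ to another copy, and the following lemma enlarges the patch until it has the full signature.

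\begin{lemma}\label{lem-glue}
Let $g\notin\sym(M)$. Let $P$ be a submanifold with $S_P\subset S_M$, having disjoint pieces $P_1$ and $P_2$ that are pieces of $M$ and of $gM$, respectively. Then there is a submanifold $N$ with $S_N=S_M$ that lies in no copy of $M$, and each of whose germs is a germ of $M$, $P$, or $gM$.

Assume in addition that $\sigma_P=\sigma_M\circ\rho_P$ for a continuous map $\rho_P\colon P\to M$, equal to the identity on $P_1$ and to $g^{-1}$ on $P_2$. Then $\sigma_N=\sigma_M\circ\rho$ for a continuous surjection $\rho\colon N\to M$.
\end{lemma}

\begin{proof}
If $p=1$, take an arc of $P$ from $P_1$ to $P_2$. Prolong it indefinitely around $M$ at one end and around $gM$ at the other.

Let $p\ge2$. Two submanifolds $N_1$ and $N_2$ with a common piece can be joined as follows. Identify part of that piece with $\R\times\R^{p-1}$. Remove the box $[-2,-1]\times[-1,1]^{p-1}$ from $N_1$, and the box $[1,2]\times[-1,1]^{p-1}$ from $N_2$. Both remain connected. Take a separate copy of the band $(-3,3)\times(-1,1)^{p-1}$. Identify its part $t_1<-2$ with the same subset of $N_1$, and its part $t_1>2$ with the same subset of $N_2$. The result is a connected manifold immersed in $X$. It is Hausdorff, because the boundaries of these two parts in the band correspond to points that were removed. Its germs are exactly those of $N_1$ and $N_2$, because each removed box is still present in the other submanifold. To obtain $N$, join $M$ to $P$ in $P_1$, and then join $gM$ in $P_2$.

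In both cases, $N$ has all germs of $M$ and of $gM$. So $S_N=S_M$, and $N$ lies in no copy of $M$. For the last statement, let $\rho$ be $\rho_P$ on $P$, the identity on the parts attached at $P_1$, and $g^{-1}$ on the parts attached at $P_2$.
\end{proof}

\begin{proposition}[Switching along a seam]\label{prop-seam}
If $M$ has a seam, then some submanifold $N$ with $S_N=S_M$ lies in no copy of $M$. It can be chosen non-degenerate if $M$ is. If $M$ has a hinge, we can also arrange that $\sigma_N=\sigma_M\circ\rho$ for a continuous surjection $\rho\colon N\to M$.
\end{proposition}

\begin{proof}
Choose $g\notin\sym(M)$ such that $T$ is not negligible, where $T=T_g$ for a seam and $T=H_g$ for a hinge. If $T$ has interior points, let $P$ be a piece of $M$ inside $T$.

Otherwise there is a connected open set $V\subset M$ such that $V\setminus T$ is the union of two disjoint non-empty open sets $V_1$ and $V_2$. Their closures cover $V$, so they meet at some $x\in V\cap T$. Near $x$, write $M$ and $gM$ as graphs $u=f_1(t)$ and $u=f_2(t)$ over a small ball, and regard $V_1$, $V_2$, and $T$ as subsets of the ball. Since $f_2-f_1$ is flat at every point of $T$, the function equal to $f_2$ on $V_2$ and to $f_1$ elsewhere is smooth. Let $P$ be its graph. Over each $t$, the infinite jet of $P$ is that of $M$ or that of $gM$. Hence $S_P\subset S_M$. If $M$ is non-degenerate, the set where $\dim\g_{k-1}(P,\cdot)>d$ lies in a union of two thin sets.

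For a hinge, let $\rho_P$ be $g^{-1}$ over $V_2$ and the identity elsewhere. It is continuous, since $g$ fixes every point of $H_g$. When $P$ lies inside $H_g$, let $\rho_P$ be the identity. In all cases, Lemma~\ref{lem-glue} gives the required $N$.
\end{proof}

\begin{proposition}[Inserting orbits]\label{prop-flat}
Let $k\ge r$, and assume that the flat vertices of $M$ contain a hypersurface $W$ of $M$. Then some submanifold $N$ with $S_N=S_M$ lies in no copy of $M$.
\end{proposition}

\begin{proof}
Choose a point of $W$ at which $\dim\g_\infty$ is smallest, and $j$ such that $\g_j=\g_\infty$ at that point. By semicontinuity, after shrinking $W$ we may assume that it is connected and that $\g_j=\g_\infty$ has constant dimension on it. This dimension exceeds $d\ge\dim\s(M)$ by Lemma~\ref{lem-order}. So Lemma~\ref{lem-const} gives one $\xi\notin\s(M)$ for which $Q_\xi$ is flat along all of $W$. There are arbitrarily small $s>0$ with $\exp(s\xi)\notin\sym(M)$.

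Suppose first that $\xi$ is tangent to $W$ everywhere. Every prolongation of $\xi$ is tangent to the corresponding $j^\ell M$ at the points of $W$. Therefore $\exp(s\xi)\cdot j^\infty_xM=j^\infty_{\exp(s\xi)x}M$ as long as the trajectory of $x$ stays in $W$. So $T_{\exp(s\xi)}$ contains a hypersurface for small $s$, and Proposition~\ref{prop-seam} applies.

Otherwise $\xi$ is transverse to $W$ within $M$ at some point. Near that point choose coordinates in which $\xi=\partial/\partial t_1$, the submanifold $M$ is a graph $u=f(t_1,t')$, and $W$ is its part with $t_1=0$. Then $\partial f/\partial t_1$ is flat along $t_1=0$. For a small $s$ as above, the function
$$f_s(t_1,t')=\begin{cases}f(t_1,t')&t_1\le0,\\ f(0,t')&0\le t_1\le s,\\ f(t_1-s,t')&t_1\ge s\end{cases}$$
is therefore smooth. Every jet of its graph $P$ is obtained from a jet of $M$ by the flow of $\xi$. Apply Lemma~\ref{lem-glue} with $g=\exp(s\xi)$.
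\end{proof}

\section{Congruence criteria}\label{sect-cong}

We now state the main results. The action of $G$ is an arbitrary smooth action, $M$ is a closed simple submanifold, and $k\geq1$ is any order that is sufficient for $M$, for example any $k\ge\dim G$.

\begin{theorem}[Congruence in terms of signature sets]\label{thm-set}
Assume $M$ is non-degenerate. Then $M$ is determined by its signature among non-degenerate submanifolds if and only if it has no seam.
\end{theorem}

\begin{proof}
If $M$ has no seam, and $N$ is non-degenerate with $S_N=S_M$, apply Corollary~\ref{cor-cont} with the thin set of vertices of $N$. The converse is Proposition~\ref{prop-seam}.
\end{proof}

\begin{remark}
For curves, the criterion stays the same if only closed non-degenerate curves are compared with $M$. Indeed, from a point of $T_g$ one can travel once around $M$ and then once around $gM$.
\end{remark}

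In \cite[Section 3]{GK} it is shown that simple non-degenerate planar curves are congruent exactly when their Euclidean signature maps differ by a homeomorphism. The next theorem identifies the obstruction to this statement in general.

\begin{theorem}[Congruence in terms of signature maps]\label{thm-map}
Assume that $M$ is non-degenerate, that $d=0$, and that $\sym(M)$ is finite. The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ has no hinge.
\item[(b)] If $N$ is non-degenerate and $\sigma_N=\sigma_M\circ\rho$ for a continuous surjection $\rho\colon N\to M$, then $N$ lies in a copy of $M$.
\end{enumerate}
When they hold, a closed simple non-degenerate $N$ is congruent to $M$ if and only if $\sigma_N=\sigma_M\circ\rho$ for a homeomorphism $\rho$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-seam} shows that (b) implies (a). Assume (a), and let $N$ and $\rho$ be as in (b). Then $S_N=S_M$. We apply Proposition~\ref{prop-cont}, with $\Sigma$ the set of vertices of $N$ and
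$$\E=\{(y,g)\mid j^k_yN=gh\cdot j^k_{\rho(y)}M\text{ for some }h\in\sym(M)\}.$$
This set is closed and invariant, and assumption (1) holds. Let $y\in A_g\cap A_{g'}$, where $gM\ne g'M$. Since $M$ is simple, there are $h,h'\in\sym(M)$ with
$$j^\infty_yN=gh\cdot j^\infty_{\rho(y)}M=g'h'\cdot j^\infty_{\rho(y)}M.$$
So $g^{-1}g'h'h^{-1}$ fixes the infinite jet of $M$ at $g^{-1}\iota(y)=h\rho(y)$. Thus $g^{-1}\iota(A_g\cap A_{g'})$ lies in the finite union of the sets $H_{g^{-1}g'h''}$, $h''\in\sym(M)$. These are negligible by (a), and Remark~\ref{rem-transfer} gives assumption (2). This proves (b). The last statement follows from (b) and the invariance of the signature map.
\end{proof}

We next remove all assumptions of non-degeneracy.

\begin{theorem}[Arbitrary submanifolds]\label{thm-all}
Let $Z$ be the set of flat vertices of $M$.
\begin{enumerate}
\item[(a)] If $M$ has no seam and $Z$ is negligible, then $M$ is determined by its signature among all submanifolds.
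\item[(b)] Let $k\ge\dim G$. If $M$ is determined by its signature among all submanifolds, then $M$ has no seam and $Z$ contains no hypersurface of $M$.
\item[(c)] Let $k\ge\dim G$. If $M$ is a curve or is non-degenerate, then the condition in (a) is both necessary and sufficient.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $S_N=S_M$. The points of $N$ that are not flat vertices form a non-empty open set. Let $C$ be one of its components. The vertices of $N$ in $C$ form a thin subset of $C$, so $C$ lies in a copy $gM$ by Corollary~\ref{cor-cont}. By continuity, $j^\infty_yN$ is a jet of $gM$ for all $y\in\overline C$.

The points of $\partial C$ are flat vertices of $N$, so $\iota(\partial C)\subset gZ$. By Remark~\ref{rem-transfer}, $\partial C$ is negligible. Hence $N\setminus\partial C$ is connected and dense, and it equals its open and closed subset $C$. So $N=\overline C$ lies in $gM$.

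(b) This follows from Propositions~\ref{prop-seam} and~\ref{prop-flat}.

(c) In both cases, if $Z$ is not negligible, then it contains a hypersurface. For a curve, any point is a hypersurface. For a non-degenerate $M$, the set $Z$ is thin and Lemma~\ref{lem-top}(d) applies.
\end{proof}

For curves, Lemmas~\ref{lem-order} and~\ref{lem-sym} turn part (c) into a statement about Taylor series.

\begin{corollary}[Curves]\label{cor-curves}
Let $k\ge\dim G$. A closed simple curve $M$ is determined by its signature among all curves if and only if both of the following hold:
\begin{enumerate}
\item every $g\in G$ that carries an infinite jet of $M$ to an infinite jet of $M$ is a symmetry of $M$;
\item every $\xi\in\g$ that is tangent to $M$ to infinite order at one point is tangent to $M$ everywhere.
\end{enumerate}
\end{corollary}

\begin{corollary}[Analytic submanifolds]\label{cor-analytic}
If the action and $M$ are real analytic, then $M$ is determined by its signature among all smooth submanifolds.
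\end{corollary}

\begin{proof}
By analyticity, the sets $T_g$ and $Z$ are open as well as closed. So $Z$ is empty, and $T_g$ is empty unless $gM=M$. Apply Theorem~\ref{thm-all}(a).
\end{proof}

\begin{remark}\label{rem-open}
For $k\geq\dim G$, Theorem~\ref{thm-all} leaves exactly one case undecided: $p\ge2$, the submanifold $M$ is degenerate and has no seam, and $Z$ contains a wall but no smooth hypersurface. The construction of Proposition~\ref{prop-flat} does not apply to such a wall, and we do not have a criterion for this case.
\end{remark}

\section{Generic submanifolds}\label{sect-generic}

In this section, $X$ is connected and the action is effective and real analytic. This includes every effective transitive action on a connected manifold. We fix a compact connected $p$-manifold, and give its space of embeddings into $X$ the $C^\infty$ topology. A property holds for \emph{generic} $M$ if it holds for the images of a residual set of embeddings.

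In affine, projective, or conformal geometry, the usual invariants are undefined at certain jets. To cover such signatures, we record only the part of $S_M$ that comes from an open set $D\subset J^k$.

\begin{theorem}[Generic congruence]\label{thm-generic}
Let $k\ge1$ be such that $\g_{k-1}=0$ at one point of one submanifold. Every $k\ge\dim G$ has this property. Let $D\subset J^k$ be an invariant open set whose complement is a proper analytic subset, possibly empty. Then, for generic $M$, every submanifold $N$ with
$$S_N\cap(D/G)=S_M\cap(D/G)$$
lies in a copy of $M$. If $G$ acts properly on $X$, this holds for an open and dense set of embeddings.
\end{theorem}

We use the jet and multijet transversality theorems \cite[Chapter II]{GG} in the following form. Let $A$ be a manifold, and let $B\subset A\times J^\ell$ be covered by countably many embedded manifolds of codimension greater than $p+\dim A$. Then, for generic $M$, no pair $(a,j^\ell_xM)$ lies in $B$. The same holds for $B\subset A\times J^\ell\times J^\ell$ and jets at two distinct points, with $2p$ in place of $p$. The parameter $a$ does not affect the usual proof. Avoiding a compact part of $B$ over a compact set is an open condition, and by the dimension count almost every local polynomial perturbation satisfies it.

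We also need an elementary observation. Let $\m^c$ denote the vector-valued formal power series of order at least $c$.
\begin{itemize}
\item[$(*)$] Let $\Lambda$ be a linear map between spaces of such series, with $\Lambda(\m^{c+s})\subset\m^c$ for a fixed $s$ and all $c$. If the ranks of $\Lambda$ modulo $\m^c$ are bounded, then $\Lambda(\m^c)=0$ for large $c$.
\end{itemize}
Indeed, the image of $\Lambda$ is then finite-dimensional, so it meets $\m^c$ trivially for large $c$.

\begin{lemma}\label{lem-noflat}
Let $A$ be a manifold, and let $O\subset J^s$, $s\ge1$, be a connected open set with analytic jet coordinates $(t,u^\alpha_I)$. Let $\Delta\colon A\times O\to\R$ be smooth, with each $\Delta(a,\cdot)$ analytic and not identically zero. Then, for generic $M$, none of the functions $\Delta(a,j^sM)$ is flat at any point of its domain.
\end{lemma}

\begin{proof}
Let $h$ run through $\Delta$ and its partial derivatives of all orders in the variables $u^\alpha_I$. For each $\ell$, consider the equations on $A\times J^{s+\ell}$ which state that the total derivatives of $h$ of order at most $\ell$ vanish. Let $B_{h,\ell}$ be the set of solutions at which these equations have rank greater than $p+\dim A$. A generic $M$ avoids all these countably many sets.

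Suppose that $\Delta(a,j^sM)$ is nevertheless flat at $x$, which we place at $t=0$. If every $h(a,j^sM)$ were flat at $x$, then $\Delta(a,\cdot)$ would have zero Taylor series at $j^s_xM$, and so would vanish identically. Hence there is an $h$ that is flat along $M$ at $x$, while one of the functions $\partial h/\partial u^\alpha_I$ is not. Let $c^\alpha_I$ be the Taylor series of these functions along $M$, and put
$$\Lambda v=\sum_{\alpha,I}c^\alpha_I\,\partial^Iv^\alpha.$$
Modulo $\m^{\ell+1}$, this is the differential of the equations above with $a$ and $t$ held fixed. So its rank is at most $p+\dim A$ for every $\ell$, and by $(*)$ it annihilates some $\m^c$. But $t^{-\gamma}\Lambda(t^\gamma e_\alpha)$, with $e_\alpha$ a basis vector, is a polynomial in the multi-index $\gamma$ with coefficients in $\K$. For some $\alpha$ this polynomial is non-zero, so it cannot vanish for all large $\gamma$. This is a contradiction.
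\end{proof}

\begin{lemma}\label{lem-free}
For generic $M$, we have $\g_\infty(M,x)=0$ for all $x$, and $g\cdot j^\infty_xM=j^\infty_{x'}M$ implies $g=e$.
\end{lemma}

\begin{proof}
Since the action is effective and analytic, no $\xi\ne0$ vanishes on an open subset of $X$, and no $g\ne e$ fixes one pointwise. In countably many charts, apply Lemma~\ref{lem-noflat} to $|Q_\xi|^2$ with parameter $\xi\ne0$, and to $|g\cdot(t,u)-(t,u)|^2$ with parameter $g\ne e$. We obtain, for generic $M$, the first statement and the following property: no $g\ne e$ agrees with the identity to infinite order along $M$ at any point.

The set $\{(g,z,g\cdot z)\}$ has codimension $\dim J^\ell$ in $G\times J^\ell\times J^\ell$. This exceeds $2p+r$ for large $\ell$, which excludes $x\ne x'$ for generic $M$.

For $x=x'$, consider the pairs $(g,z)\in G\times J^\ell$ such that $g\cdot z=z$ and $d_zg-\mathrm{id}$ has rank greater than $p+r$. A generic $M$ avoids these sets for all $\ell$. Suppose that $g$ fixes $j^\infty_xM$. Write $M$ as $u=f(t)$, with $x$ at $t=0$, and write $g\cdot(t,u)=(\tau(t,u),w(t,u))$. Put
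$$\varphi(t)=\tau(t,f(t)),\qquad B(t)=w_u(t,f(t))-Df(\varphi(t))\,\tau_u(t,f(t)).$$
The image of the graph of $f$ is the graph of the function $\hat f$ with $\hat f(\tau(t,f(t)))=w(t,f(t))$. Linearizing this identity shows that, on variations $v\in\m$ of the Taylor series of $f$, the map $dg-\mathrm{id}$ acts by
$$\Lambda v=(Bv)\circ\varphi^{-1}-v.$$
By $(*)$, we have $Bv=v\circ\varphi$ for all $v\in\m^c$, with $c$ large. Comparing $v=t_i^ce_1$ with $v=t_i^{c+1}e_1$ gives $\varphi_i^{c+1}=t_i\varphi_i^c$. So $\varphi(t)=t$ as formal series, and then $w(t,f(t))=f(t)$ as formal series. Thus $g$ agrees with the identity to infinite order along $M$ at $x$, and $g=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Lemma~\ref{lem-free}, applied to embedded spheres, and Lemma~\ref{lem-order} show that every $k\ge r$ has the stated property. The manifold $J^k$ is connected, so the jets with $\g_{k-1}\ne0$ form a proper invariant analytic subset. We remove it from $D$.

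Call a point $y$ of a submanifold $N$ \emph{good} if some analytic function near $j^k_yN$ vanishes on $J^k\setminus D$ and is not flat along $N$ at $y$. This condition depends only on the orbit of $j^\infty_yN$. It is open, and it holds if $j^k_yN\in D$. By Lemma~\ref{lem-noflat}, all points of a generic $M$ are good. Fix such an $M$ that also satisfies the conclusions of Lemma~\ref{lem-free}. It has jets in $D$, so $d=0$ and $k$ is sufficient. It has no seam.

Let $N$ be as in the theorem. It also has jets in $D$, so it has good points. Let $C$ be a component of the set of good points. The points of $C$ whose jets are not in $D$ form a thin subset of $C$. By Corollary~\ref{cor-cont}, $C$ lies in a copy $gM$. The infinite jets of $N$ at points of $\overline C$ are then jets of $gM$, so these points are good. Hence $C$ is closed, and $C=N$.

Finally, assume that the action is proper. We show that the conditions imposed on $M$ are open. Goodness and $\g_\infty=0$ are open conditions on jets of finite order, so by compactness they persist under small perturbations. Suppose that embeddings $M_i$ converge to $M$, and that $g_i\cdot j^\infty_{x_i}M_i=j^\infty_{x_i'}M_i$ with $g_i\ne e$. By properness and compactness, we may assume that $(g_i,x_i,x_i')$ converges. The limit must have the form $(e,x,x)$. Choose $\ell$ with $\g_\ell(M,x)=0$. Then $(g,y)\mapsto g\cdot j^\ell_yM$ is an immersion at $(e,x)$. For large $i$, the corresponding maps for $M_i$ are therefore injective on a fixed neighborhood of $(e,x)$. This contradicts $g_i\ne e$.
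\end{proof}

\section{Examples}\label{sect-ex}

\begin{example}[Planar curves]
The first smooth curve in \cite[Section 4]{GK} has curvature of minimal period $8$, and this curvature is flat at the arc-length values $0$ and $2$. The motion taking the first of these points, with its tangent, to the second is not a symmetry. So the curve has a seam. By Theorem~\ref{thm-set}, every smooth closed simple counterexample to Hickman's claim must have one. In contrast, the analytic curve in \cite[Section 6.1]{GK} has a signature with self-intersections, and yet it is determined by its signature among all smooth curves, by Corollary~\ref{cor-analytic}. This agrees with the fact that the other four curves constructed there are only $C^3$.
\end{example}

\begin{example}[Surfaces in $\R^3$]
Let $G=SE(3)$, and consider a non-umbilic point of a surface at which the principal curvatures have independent differentials. If $\xi\in\g_2$, then $\xi$ is tangent to the surface at this point and annihilates both differentials, so it vanishes there. It then generates rotations that fix a non-umbilic $2$-jet, and so $\xi=0$. Theorem~\ref{thm-generic} therefore applies with $k=3$. The third order signature determines an open and dense set of closed simple surfaces of each genus, among all smooth immersed surfaces. By Corollary~\ref{cor-analytic}, it also determines every closed simple analytic surface that has one such point.
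\end{example}

\begin{example}[Hypersurfaces and space curves]
An oriented hypersurface $M\subset\R^n$ has no hinge under $SE(n)$. Indeed, the fixed set of $g\ne e$ is empty or is an affine subspace of codimension at least two. At a point of $H_g$ it contains the normal line, so it is transverse to $M$. Thus $H_g$ lies locally in a manifold of codimension at least two in $M$. If $d=0$, then $\sym(M)$ is compact and discrete, hence finite. By Theorem~\ref{thm-map}, closed simple non-degenerate hypersurfaces with $d=0$ are congruent exactly when their signature maps differ by a homeomorphism.

In higher codimension hinges do occur. Suppose that a closed simple curve in $\R^3$ has infinite order contact with the same straight line at two points. Every rotation about the line fixes the infinite jets at both points, so they are hinges. Turning one of the two arcs about the line leaves the signature map of every order unchanged.
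\end{example}

\begin{thebibliography}{99}

\bibitem{Blaom} A.~D. Blaom, \emph{Lie algebroid invariants for subgeometry}, SIGMA \textbf{14} (2018), 062.

\bibitem{Calabi} E.~Calabi, P.~J. Olver, C.~Shakiban, A.~Tannenbaum, and S.~Haker, \emph{Differential and numerically invariant signature curves applied to object recognition}, Int. J. Comput. Vis. \textbf{26} (1998), 107--135.

\bibitem{Cartan} \'E.~Cartan, \emph{La th\'eorie des groupes finis et continus et la g\'eom\'etrie diff\'erentielle trait\'ees par la m\'ethode du rep\`ere mobile}, Gauthier-Villars, Paris, 1937.

\bibitem{CS} E.~Corominas and F.~Sunyer Balaguer, \emph{Condiciones para que una funci\'on infinitamente derivable sea un polinomio}, Rev. Mat. Hisp.-Amer. (4) \textbf{14} (1954), 26--43.

\bibitem{FO} M.~Fels and P.~J. Olver, \emph{Moving coframes II. Regularization and theoretical foundations}, Acta Appl. Math. \textbf{55} (1999), 127--208.

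\bibitem{FS} R.~L. Fernandes and I.~Struchiner, \emph{The classifying Lie algebroid of a geometric structure I: classes of coframes}, arXiv:1103.5850.

\bibitem{GK} E.~Geiger and I.~A. Kogan, \emph{Non-congruent non-degenerate curves with identical signatures}, J. Math. Imaging Vis. \textbf{63} (2021), 601--625; arXiv:1912.09597.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable mappings and their singularities}, Springer, New York, 1973.

\bibitem{Griffiths} P.~Griffiths, \emph{On Cartan's method of Lie groups and moving frames as applied to uniqueness and existence questions in differential geometry}, Duke Math. J. \textbf{41} (1974), 775--814.

\bibitem{Hickman} M.~S. Hickman, \emph{Euclidean signature curves}, J. Math. Imaging Vis. \textbf{43} (2012), 206--213.

\bibitem{HO} D.~J. Hoff and P.~J. Olver, \emph{Extensions of invariant signatures for object recognition}, J. Math. Imaging Vis. \textbf{45} (2013), 176--185.

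\bibitem{KRV} I.~A. Kogan, M.~Ruddy, and C.~Vinzant, \emph{Differential signatures of algebraic curves}, arXiv:1812.11388.

\bibitem{KK} A.~Kokot and I.~Klein, \emph{Metrics and uniqueness criteria on the signatures of closed curves}, arXiv:2009.13004.

\bibitem{Kuratowski} K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press, New York, 1968.

\bibitem{MN} E.~Musso and L.~Nicolodi, \emph{Invariant signatures of closed planar curves}, J. Math. Imaging Vis. \textbf{35} (2009), 68--85.

\bibitem{Olver95} P.~J. Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge University Press, Cambridge, 1995.

\bibitem{Olver00} P.~J. Olver, \emph{Moving frames and singularities of prolonged group actions}, Selecta Math. (N.S.) \textbf{6} (2000), 41--77.

\bibitem{Olver16} P.~J. Olver, \emph{The symmetry groupoid and weighted signature of a geometric object}, J. Lie Theory \textbf{26} (2016), 235--267.

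\bibitem{Singer} I.~M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\end{thebibliography}

\end{document}
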